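\documentclass[12pt,a4paper]{amsart}
\usepackage{a4wide,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corol}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[thm]{Remark}
\newenvironment{remark}{\begin{rema}}{\hfill$\triangle$\end{rema}}
\newtheorem{exe}[thm]{Example}
\newenvironment{example}{\begin{exe}}{\hfill$\triangle$\end{exe}}
\newcommand{\cO}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\fE}{\mathfrak E}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\End}{End}

\begin{document}
\title[Numerically flat Higgs bundles and Jordan types]{Numerically flat Higgs bundles and the Jordan type of the Higgs field}
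\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bruzzo and Gra\~na Otero proved that a Higgs bundle on a compact K\"ahler manifold which is numerically flat in a metric sense is an iterated extension of Hermitian flat Higgs bundles. We determine for which generic Jordan types of the Higgs field the metric hypothesis can be weakened to the nefness of the determinants of the Higgs quotients. These are exactly the types $\lambda I_a\oplus\mu I_b$ and $J_a(\lambda)\oplus\mu I_b$, with the exception of $J_3(\lambda)\oplus\lambda I_b$, $b\ge1$. For every other type we give a counterexample on the square of a curve of genus three. This decides the conjecture on curve semistable Higgs bundles for every Jordan type. In particular the conjecture fails in rank three, the last open rank.
\end{abstract}
\maketitle

\section{Introduction}

A vector bundle on a compact K\"ahler manifold is numerically flat when both the bundle and its dual are numerically effective (nef). By a theorem of Demailly, Peternell and Schneider \cite{DPS}, these bundles are the iterated extensions of Hermitian flat bundles. A closely related result says that a rank $r$ bundle $E$ on a projective manifold is semistable on all curves if and only if it is semistable and its discriminant $\Delta(E)=c_2(E)-\frac{r-1}{2r}c_1(E)^2$ vanishes \cite{Na,BHR}.

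Numerical flatness has two extensions to Higgs bundles. The first, called 1-H-nflatness, asks for fibre metrics on the bundle and on its dual whose Hitchin-Simpson curvatures are almost semipositive. Bruzzo and Gra\~na Otero proved that a Higgs bundle is 1-H-nflat if and only if it has a filtration by Higgs subbundles with Hermitian flat quotients \cite[Thm.~3.16]{BG}. The second, H-nflatness, is weaker and purely numerical: $c_1$ vanishes and Higgs quotients have nef determinant. On projective manifolds, the assertion that their theorem still holds under the weaker hypothesis is equivalent to the conjecture that a Higgs bundle which is semistable on all curves has vanishing discriminant \cite{BG11}.

The conjecture holds on some classes of manifolds, among them those with nef tangent bundle \cite{BL} and the simply connected Calabi-Yau manifolds \cite{BC}. On an arbitrary base it holds in rank two, and also when a Higgs Grassmannian has a divisorial component dominating the base \cite{BGH}. Huang \cite{Hu} has recently disproved it by means of a rank four bundle, with a Higgs field of square zero, on the symmetric square of a plane quintic. Bruzzo and Gra\~na Otero then proved it for nilpotent Higgs fields in rank three \cite{BG26}. This left open the general case of rank three, and the broader question of which Higgs fields satisfy the conjecture.

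We answer this question in every rank, in terms of the Jordan type of the Higgs field evaluated on a general tangent vector. Let $J_a(\lambda)$ be the Jordan block of size $a$ and $I_b$ the identity matrix of size $b\ge0$. We call a Jordan type \emph{admissible} if it is the type of a matrix
\begin{enumerate}
\item[(A)] $\lambda I_a\oplus\mu I_b$, or
\item[(B)] $J_a(\lambda)\oplus\mu I_b$ with $a\ge2$, the case $a=3$, $b\ge1$, $\lambda=\mu$ being excluded.
\end{enumerate}
We prove that on any compact K\"ahler manifold an H-nflat Higgs bundle of admissible type has a filtration with Hermitian flat quotients (Theorem \ref{positive}). Conversely, every other type is the type of an H-nflat Higgs bundle with $c_2\neq0$ on a product of two curves (Theorem \ref{negative}). Thus the conjecture holds in all ranks for regular nilpotent Higgs fields, and fails in all ranks $r\ge3$ for generically regular semisimple ones. In rank three, the only type for which it fails is the one with three distinct eigenvalues.

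The paper is arranged as follows. Section \ref{defs} contains the definitions and the inequalities for Chern classes that we need. Section \ref{adm} treats the admissible types. The use of a kernel flag together with Bogomolov's lemma comes from the rank three argument of \cite{BG26}, and our treatment of nilpotent Higgs fields of rank one is a variant of the argument of \cite{BGH}. The main new point is the control of the poles that appear when the Higgs field has a second eigenvalue. In Section \ref{proj} we construct the counterexamples and draw the consequences for the conjecture. They are different from Huang's, but one step, the exclusion of destabilizing subsheaves by a 1-form that vanishes on no curve, has a precedent in \cite{Hu}.

Let us fix the terminology. Manifolds are connected and Chern classes have real coefficients. A \emph{Higgs bundle} $\fE=(E,\phi)$ on a complex manifold $X$ is a holomorphic vector bundle with a morphism $\phi\colon E\to E\otimes\Omega_X$ such that $\phi\wedge\phi=0$. This means that the endomorphisms $\phi_t$ of $E_x$, $t\in T_xX$, commute. Higgs subsheaves are the $\phi$-invariant ones, and semistability is slope semistability tested on them. For $f\colon Y\to X$, the Higgs field of $f^*\fE$ takes values in $\Omega_Y$, through the map $f^*\Omega_X\to\Omega_Y$. We say that $\fE$ is \emph{Hermitian flat} if for some fibre metric, with Chern connection $D_h$, the Hitchin-Simpson connection $D_h+\phi+\bar\phi$ is flat. If $X$ is projective, $\fE$ is \emph{curve semistable} if $f^*\fE$ is semistable for all morphisms $f\colon\Gamma\to X$ from smooth projective curves.

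\section{Numerical flatness and Jordan types}\label{defs}

\subsection{Main definitions}
Let $X$ be a compact K\"ahler manifold of dimension $n$. A compact manifold with a projective morphism to $X$ is again K\"ahler, and a real $(1,1)$-class is nef if it is a limit of K\"ahler classes.

\begin{defin}\label{nflat}
A Higgs bundle $\fE$ on $X$ is \emph{H-nflat} if $c_1(E)=0$ and, for every projective morphism $f\colon Y\to X$ from a compact manifold, every locally free Higgs quotient of $f^*\fE$ has nef determinant.
\end{defin}

Equivalently, $c_1(E)=0$ and $-c_1(S)$ is nef for every Higgs subbundle $S$ of $f^*\fE$.

\begin{remark}\label{basic}
(i) The condition is preserved by duals and by pullbacks along projective morphisms. It is also preserved when $\phi$ is replaced by $\phi-\lambda\Id$, with $\lambda$ a holomorphic 1-form.

(ii) A 1-H-nflat Higgs bundle is H-nflat, because 1-H-nefness passes to pullbacks, quotients and determinants \cite[Props.~3.3, 3.5, 3.7]{BG}.

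(iii) If $X$ is projective, nefness can be tested on curves. Hence $\fE$ is H-nflat if and only if it is curve semistable and $c_1(E)=0$.

(iv) In \cite[Sec.~4]{BG} the notion is phrased through Higgs Grassmannians. These do not commute with pullback (see \cite{Hu}), so we use the form that corresponds to the conjecture. Definition \ref{nflat} implies the Grassmannian condition, since the line bundles tested there restrict on curves to determinants of Higgs quotients. Our counterexamples are therefore valid for both definitions.
\end{remark}

The Jordan type of a matrix is the list of the sizes of its Jordan blocks, grouped by eigenvalue, the eigenvalues themselves being forgotten. The types partition the space of $r\times r$ matrices into finitely many constructible sets, so the following definition makes sense.

\begin{defin}
The \emph{Jordan type} of $\fE$ is the Jordan type of $\phi_t$ for $t$ outside a proper analytic subset of the total space of $TX$.
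\end{defin}

The type does not change under duals, tensor products with line bundles, subtraction of $\lambda\Id$, or pullback by a surjective morphism.

\subsection{Inequalities for Chern classes}
Assume $n\ge2$ and fix a K\"ahler form $\omega$. For real $(1,1)$-classes we write $P\cdot Q=\int_XP\,Q\,\omega^{n-2}$ and $P^2=P\cdot P$, and we identify divisors with their classes. By the Hodge index theorem, this form is negative definite on the orthogonal complement of any class of positive square. The product is nonnegative for two nef classes, for a nef class and an effective divisor, and for two effective divisors without common components. We shall use three known results.

\begin{thm}[{\cite[Thm.~2.5]{DPS}}]\label{schur}
A nef vector bundle $G$ on $X$ satisfies
$$0\le\int_Xc_2(G)\,\omega^{n-2}\le c_1(G)^2 .$$
\end{thm}

\begin{thm}[\cite{S88,S92,LZ,NZ}]\label{simpson}
A semistable Higgs bundle on $(X,\omega)$ with $c_1(E)=0$ satisfies $\int_Xc_2(E)\,\omega^{n-2}\ge0$. If equality holds, it has a filtration by Higgs subbundles with Hermitian flat quotients.
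\end{thm}

\begin{thm}[Bogomolov-Sommese]\label{BS}
Let $D$ be a simple normal crossing divisor, possibly empty, and $L$ an invertible subsheaf of $\Omega_X(\log D)$. If $c_1(L)=P+Z$, with $P$ nef and $Z$ an effective $\Q$-divisor, then $P^2=0$.
\end{thm}

For projective $X$ this is classical. Indeed, the restriction of $L$ to a general surface cut out by a very ample class $H$ is not big \cite[Cor.~6.9]{EV}. So $\int_XP^2H^{n-2}=0$, and $cH-\omega$ is a K\"ahler class for large $c$. In the K\"ahler case the theorem follows from the fact that a pseudo-effective invertible subsheaf of $\Omega_X(\log D)$ has numerical dimension at most one. This is due to Mourougane and Boucksom for $D=0$ (see \cite{Wu}), and is proved in general in the preprint \cite{LMPQZ}. We need that preprint only when $X$ is not projective and the type is $J_a(\lambda)\oplus\mu I_b$ with $a\ge2$, $b\ge1$ and $\lambda\ne\mu$.

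\section{Higgs bundles of admissible type}\label{adm}

This section is devoted to the following result.

\begin{thm}\label{positive}
Let $\fE$ be a Higgs bundle of admissible Jordan type on a compact K\"ahler manifold. The following conditions are equivalent:
\begin{enumerate}
\item $\fE$ is H-nflat;
\item $\fE$ has a filtration by Higgs subbundles with Hermitian flat quotients;
\item $\fE$ is 1-H-nflat.
\end{enumerate}
When they hold, all Chern classes of $E$ vanish.
\end{thm}

On a curve, (1) says that $\fE$ is semistable of degree zero, and (2) follows from the Hitchin-Simpson correspondence. So we assume $n\ge2$. The main task is to show that an H-nflat Higgs bundle of admissible type satisfies
\begin{equation}\label{goal}
\int_Xc_2(E)\,\omega^{n-2}\le0\quad\text{for every K\"ahler form }\omega .
\end{equation}

\subsection{Preliminary reductions}\label{red}
Let $f\colon X'\to X$ be a projective, surjective and generically finite morphism of compact manifolds. Then $f^*\fE$ is H-nflat of the same type. Since $f^*[\omega]$ is a limit of K\"ahler classes, \eqref{goal} for $f^*\fE$ implies \eqref{goal} for $\fE$. We use this in three ways.

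First, a chain of Higgs subsheaves of $\fE$ defines a meromorphic section of a flag bundle. After resolving its indeterminacy, we may replace the chain by a chain of Higgs subbundles with the same general fibres.

Second, given a nonzero holomorphic 1-form, we may blow up so that its zero set is a simple normal crossing divisor.

Third, we may normalize the eigenvalues. The joint eigenvalues of the $\phi_t$ form an analytic subset of $T^*X$ which is finite over $X$. For an admissible type it has at most two points over a general point. On a resolution of a component dominating $X$, one eigenvalue becomes a holomorphic 1-form. So does the other, as one sees by taking the trace. Subtracting one of them from $\phi$, we may assume that a general $\phi_t$ is conjugate to
\begin{equation}\label{normal}
0\cdot I_a\oplus\alpha(t)I_b\qquad\text{or}\qquad J_a(0)\oplus\alpha(t)I_b ,
\end{equation}
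where $\alpha$ is a holomorphic 1-form. We take $\alpha=0$ if there is only one eigenvalue.

\subsection{Filtrations with scalar quotients}
We call a Higgs field \emph{scalar} if it is a 1-form times the identity. The first lemma is standard.

\begin{lemma}\label{index}
A divisor $R$ supported in the zero set of a nonzero holomorphic 1-form $\alpha$ satisfies $R^2\le0$.
\end{lemma}

\begin{proof}
The form $i\alpha\wedge\bar\alpha$ is closed, semipositive and nonzero. Its class $\theta$ is therefore nonzero, and $\theta^2=\theta\cdot R=0$. The Hodge index theorem excludes $R^2>0$.
\end{proof}

\begin{lemma}\label{scalar}
Let $\fE$ be H-nflat, and let $0=E_0\subset E_1\subset\dots\subset E_m=E$ be Higgs subbundles such that each $G_k=E_k/E_{k-1}$ has a scalar Higgs field. If $c_1(E_k)\cdot c_1(E_l)=0$ for all $k,l$, then $\int_Xc_2(E)\,\omega^{n-2}=0$.
\end{lemma}

\begin{proof}
On the bundle of lines in $G_k$, the tautological line bundle $\ell$ is a Higgs subbundle of the pullback of $G_k$. Its preimage in the pullback of $E_k$ is a Higgs subbundle with determinant $\ell\otimes\det E_{k-1}$. The dual of this line bundle is nef, which means that $G'_k=G_k^*\otimes(\det E_{k-1})^{-1}$ is nef. By hypothesis $c_1(G'_k)^2=0$, so Theorem \ref{schur} gives $\int_X\ch_2(G'_k)\,\omega^{n-2}=0$. Using the hypothesis again to remove the twist, we get $\int_X\ch_2(G_k)\,\omega^{n-2}=0$. It remains to sum over $k$, since $\ch_2(E)=-c_2(E)$.
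\end{proof}

\begin{prop}\label{caseA}
An H-nflat Higgs bundle of type \textup{(A)}, or of type $J_2(\lambda)\oplus\lambda I_b$, satisfies \eqref{goal}.
\end{prop}

\begin{proof}
We use the normalization \eqref{normal}, and begin with type (A). If $\alpha=0$ then $\phi=0$, and Lemma \ref{scalar} applies with $m=1$. Otherwise, consider the two joint generalized eigenspaces at a general point. A general $\phi_t$ is scalar on each of them, hence so is every $\phi_t$. We may thus assume that there are subbundles $W,W'$ of ranks $a,b$ on which $\phi$ equals $0$ and $\alpha\Id$ respectively.

The map $W\oplus W'\to E$ is an isomorphism wherever $\alpha\neq0$. Its determinant vanishes on a divisor of class $-c_1(W)-c_1(W')$, whose square is nonpositive by Lemma \ref{index}. Both summands are nef, so $c_1(W)^2=0$. Lemma \ref{scalar} now applies to $0\subset W\subset E$.

For the second type, all $\phi_t$ have rank at most one. A linear space of such maps has a common image or a common kernel. Passing to the dual if necessary, we may assume that $\phi$ takes values in $K\otimes\Omega_X$ for a line subbundle $K$. Then $E/K$ has zero Higgs field, so the tautological quotient on $\PP(E/K)$ is a Higgs quotient. Hence $E/K$ is nef. As $c_2(E)=c_2(E/K)-c_1(E/K)^2$, Theorem \ref{schur} gives \eqref{goal}.
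\end{proof}

\subsection{Higgs fields with one nontrivial Jordan block}
We denote by $\ker\phi^k$ the common kernel of the products $\phi_{t_1}\cdots\phi_{t_k}$, and by $\im\phi^k$ the sum of their images. These are coherent Higgs subsheaves.

\begin{prop}\label{caseB}
Let $\fE$ be H-nflat of type $J_a(\lambda)\oplus\mu I_b$ with $a\ge2$. Assume that
\begin{enumerate}
\item[(a)] $b=0$ or $\lambda\ne\mu$; or that
\item[(b)] $b\ge1$, $\lambda=\mu$ and $a\ge4$.
\end{enumerate}
Then $\fE$ satisfies \eqref{goal}.
\end{prop}

\begin{proof}
We normalize as in \eqref{normal}. Throughout, $x$ is a general point of $X$ and $t_0$ a general vector in $T_xX$.

\emph{Step 1.} We construct a filtration by Higgs subbundles whose successive quotients, starting from the bottom, are
\begin{equation}\label{pieces}
N_1,\dots,N_j,\ G,\ N_{j+1},\dots,N_a\qquad(1\le j\le a-1).
\end{equation}
Here the $N_i$ are line bundles with zero Higgs field, and $G$ has rank $b$ and a scalar Higgs field. We also construct nonzero meromorphic morphisms $\eta_i\colon N_{i+1}\to N_i\otimes\Omega_X$, for $1\le i<a$, all of which determine the same line in $T_x^*X$.

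In case (a), let $E_x=W\oplus W'$ be the decomposition into joint generalized eigenspaces, of dimensions $a$ and $b$. On $W'$ we have $\phi_t=\alpha(t)\Id$. The restriction $J$ of $\phi_{t_0}$ to $W$ is regular nilpotent, so its commutant consists of polynomials in $J$. Thus
$$\phi_t|_W=\eta(t)J+\text{higher powers of }J,\qquad 0\ne\eta\in T_x^*X .$$
It follows that $W_i=\ker J^i$ is the fibre of $\ker\phi^i$. If $b>0$, then $W'$ is the fibre of $\ker(\phi-\alpha\Id)$. We take $j=1$ and the filtration with general fibres
$$W_1\subset W_1+W'\subset W_2+W'\subset\dots\subset W_a+W' .$$
For $i\ge2$, the Higgs field of $(W_{i+1}+W')/(W_{i-1}+W')$ gives a holomorphic morphism $\eta_i$, proportional to $\eta$ at $x$. The Higgs field of $W_2$ does the same for $i=1$ if $b=0$. In that case we put $D=0$.

If $b>0$, we arrange that the zero set of $\alpha$ is a simple normal crossing divisor $D$. Let $E'$ be the subbundle with general fibre $W_2+W'$, and $\pi$ its projection onto $W'$ along $W_2$. Since $\pi=\phi_t^2/\alpha(t)^2$ on $E'$, this projection is meromorphic, and holomorphic outside $D$. The operator $\phi-\alpha\pi$ on $E'$ kills $W_1+W'$ and takes values in $W_1$. It therefore defines a meromorphic morphism $\eta_1$, again proportional to $\eta$. Take a local holomorphic section of $E'$ which generates $N_2$, and one of $E'^*$ which restricts to a generator of $N_1^*$. Evaluating $\phi-\alpha\pi$ on them, we find that locally
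\begin{equation}\label{polar}
\eta_1=\gamma+h\,\alpha ,
\end{equation}
where $\gamma$ is a holomorphic 1-form and $h$ is a meromorphic function with poles only on $D$.

In case (b), let $J=\phi_{t_0}$ and write $E_x=V_a\oplus U$. Here $V_i=\langle e_1,\dots,e_i\rangle$, $Je_i=e_{i-1}$, $Je_1=0$ and $JU=0$. Since $\phi_t$ is nilpotent and commutes with $J$, there is a polynomial $p_t$ with $p_t(0)=0$ such that
$$\phi_te_a\in p_t(J)e_a+U,\qquad \phi_te_i=p_t(J)e_i\quad(i<a).$$
The rank of $J+\epsilon\phi_t$ never exceeds that of $J$, so $\phi_t(\ker J)\subset\im J$. Hence $\phi_tU\subset\ker J\cap\im J=V_1$. It follows that $\phi_t$ maps $V_i+U$ into $V_{i-1}$ for $2\le i<a$, and $E_x$ into $V_{a-1}+U$. Consequently, for $2\le k\le a$, the fibres of $\im\phi^k$ and $\ker\phi^k$ are $V_{a-k}$ and $V_k+U$. As $a\ge4$, we may take $j=2$ and the filtration with general fibres
$$V_1\subset V_2\subset V_2+U\subset V_3+U\subset\dots\subset V_a+U .$$
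For $i\neq2$, the Higgs field of the rank two subquotient with pieces $N_i,N_{i+1}$ gives $\eta_i$. Since $3<a$, the field $\phi$ maps $V_3+U$ into $V_2$ and $V_2+U$ into $V_1$, and this gives $\eta_2$. All the $\eta_i$ are holomorphic, and proportional at $x$ to the covector $t\mapsto p_t'(0)$. We put $D=0$.

\emph{Step 2.} The $\eta_i$ determine a saturated subsheaf $L\subset\Omega_X(\log D)$ of rank one. It is reflexive, hence invertible. We regard $\eta_i$ as a meromorphic section of $L\otimes N_i\otimes N_{i+1}^{-1}$. With $n_i=c_1(N_i)$, we have
\begin{equation}\label{diff}
n_{i+1}-n_i=c_1(L)-\operatorname{div}(\eta_i).
\end{equation}
Poles can occur only for $\eta_1$, in case (a) with $b>0$, and only along components of $D$. We claim that
\begin{equation}\label{residue}
c_1(L)\cdot D'\le0\quad\text{for each component $D'$ along which $\eta_1$ has a pole.}
\end{equation}

The form $\alpha$ is closed and vanishes on $D'$. Near a general point of $D'$ we can therefore write $\alpha=d(z^m)$, where $z$ is a coordinate defining $D'$. By \eqref{polar}, $\eta_1=\gamma+h'\,dz/z$ with $h'$ meromorphic. Since $L$ is saturated and $\eta_1$ has a pole as a section of $L$, the form $\eta_1$ is not logarithmic. So $h'$ has a pole along $D'$. Then $\eta_1/h'=dz/z+\gamma/h'$ is a local section of $L$ with residue 1. The residue map $L|_{D'}\to\cO_{D'}$ is thus nonzero, which proves \eqref{residue}.

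\emph{Step 3.} The first Chern classes of the proper nonzero terms of the filtration \eqref{pieces} are the opposites of
$$P_i=-\sum_{p\le i}n_p\quad(1\le i\le j),\qquad Q_i=\sum_{q>i}n_q\quad(j\le i<a).$$
These classes are nef, and so is
\begin{align*}
\Pi&=\sum_{i=1}^{j}(P_i+i\,Q_{a-1})+\sum_{i=j}^{a-1}\bigl(Q_i+(a-i)P_1\bigr)\\
&=\sum_{i=1}^{j}\sum_{p\le i}(n_a-n_p)+\sum_{i=j}^{a-1}\sum_{q>i}(n_q-n_1).
\end{align*}
The last expression is a combination of the differences $n_{i+1}-n_i$ with nonnegative integer coefficients, not all zero. By \eqref{diff},
$$\Pi=c\,c_1(L)+R-Z ,$$
where $c>0$, the divisors $R$ and $Z$ are effective without common components, and $R$ is supported on the poles of $\eta_1$.

Suppose that $\Pi^2>0$. If $R\ne0$, then \eqref{residue} and Lemma \ref{index} give
$$0\le\Pi\cdot R=c\,c_1(L)\cdot R+R^2-Z\cdot R\le R^2\le0 .$$
So $\Pi\cdot R=R^2=0$. By the Hodge index theorem the class of $R$ vanishes, which is impossible for a nonzero effective divisor. Hence $R=0$ and $c_1(L)=(\Pi+Z)/c$, contradicting Theorem \ref{BS}.

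Therefore $\Pi^2=0$. Since the $P_i$ and $Q_i$ are nef and each occurs in $\Pi$ with a positive coefficient, all their pairwise products vanish. We conclude by Lemma \ref{scalar}.
\end{proof}

\noindent\emph{Proof of Theorem \ref{positive}.}
Conditions (2) and (3) are equivalent by \cite[Thm.~3.16]{BG}, and they imply (1) by Remark \ref{basic}.

Assume (1). A saturated Higgs subsheaf of $\fE$ becomes a Higgs subbundle $S$ on a projective modification $f$, and its degree is $\int c_1(S)\,f^*\omega^{n-1}\le0$. So $\fE$ is semistable. Propositions \ref{caseA} and \ref{caseB} cover all admissible types and give \eqref{goal}. Theorem \ref{simpson} then yields (2). The quotients of the filtration carry flat connections, so the Chern classes of $E$ vanish. \qed

\section{The projective case}\label{proj}

We now show that the list of admissible types cannot be enlarged.

\begin{thm}\label{negative}
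Let $C$ be a hyperelliptic curve of genus three. Every Jordan type which is not admissible is the type of an H-nflat Higgs bundle $(E,\phi)$ on $X=C\times C$ with $\det E\simeq\cO_X$ and $\int_Xc_2(E)=4$. Such a bundle has no filtration with Hermitian flat quotients.
\end{thm}

Write $C$ as $z^2=h(x)$, with $h$ squarefree of degree 8. The divisor of $\rho=dx/z$ is twice the fibre over $x=\infty$. Let $p_1,p_2$ be the projections of $X$, and set $\alpha=p_1^*\rho$, $\beta=p_2^*\rho$. Let $g=(x,y)\colon X\to\PP^1\times\PP^1$ be the product of the two double covers, and write $x=x_1/x_0$, $y=y_1/y_0$. Then $\alpha/x_0^2$ and $\beta/y_0^2$ define an isomorphism
\begin{equation}\label{cotangent}
\Omega_X\simeq g^*\cO(2,0)\oplus g^*\cO(0,2).
\end{equation}
For a morphism $f\colon\Gamma\to X$ from a smooth projective curve we put $d_i=\deg(p_i\circ f)$. By Remark \ref{basic}(iii), H-nflatness can be checked on such curves, and we may assume $f$ nonconstant.

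\subsection{Higgs fields on the Serre bundle of a point}
We define a rank two bundle $F$ on $\PP^1\times\PP^1$ by
$$0\to\cO(-1,-1)\xrightarrow{(x_0y_0,\,-y_1,\,-x_1)}\cO\oplus\cO(-1,0)\oplus\cO(0,-1)\to F\to0 .$$
The three entries have no common zero, so $F$ is locally free. Its determinant is trivial and $c_2(F)=1$. The three summands give sections $w,\tilde u,\tilde v$ of $F$, $F(1,0)$, $F(0,1)$. The rational sections $u=\tilde u/x_0$ and $v=\tilde v/y_0$ form a frame where $x_0y_0\ne0$, and $w=yu+xv$.

The alternating form with $\langle u,v\rangle=1$ satisfies
$$\langle\tilde u,\tilde v\rangle=x_0y_0,\qquad\langle\tilde u,w\rangle=x_1,\qquad\langle w,\tilde v\rangle=y_1 .$$
It is therefore regular and nondegenerate everywhere, and $w$ vanishes only at $x=y=0$. The dual frame is $u^*=\langle\cdot,v\rangle$, $v^*=\langle u,\cdot\rangle$. Thus $u$ and $v^*$ have at most a simple pole along $x=\infty$ and no other pole. The same holds for $v$ and $u^*$ along $y=\infty$. The covector $\xi=\langle\cdot,w\rangle=xu^*-yv^*$ is regular.

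Let $E=g^*F\oplus\cO_X^{\,r-2}$. It has trivial determinant and $\int_Xc_2(E)=\deg g=4$. We regard $w$ and $\xi$ as sections of $E$ and $E^*$. A Higgs field $\phi$ on $E$ then gives symmetric differentials $\xi\phi^kw\in H^0(X,S^k\Omega_X)$.

\begin{lemma}\label{test}
Let $f\colon\Gamma\to X$ be nonconstant. If the pullback to $\Gamma$ of some $\xi\phi^kw$ is a nonzero pluricanonical form, then $f^*(E,\phi)$ is semistable.
\end{lemma}

\begin{proof}
Since $g$ is finite, $f^*w\ne0$. It generates a line subbundle $\Lambda\subset f^*g^*F$ of nonnegative degree, and
$$f^*E/\Lambda\simeq\Lambda^{-1}\oplus\cO_\Gamma^{\,r-2},\qquad\ker\xi=\Lambda\oplus\cO_\Gamma^{\,r-2}.$$
Let $S\subset f^*E$ be a subbundle. If $\Lambda\not\subset S$, then $S$ injects into $f^*E/\Lambda$, so $\deg S\le0$. If $S\not\subset\ker\xi$, then $\ker\xi\to f^*E/S$ is generically surjective, so $\deg(f^*E/S)\ge0$ and again $\deg S\le0$. Hence a subbundle of positive degree contains $w$ and is killed by $\xi$. If it is a Higgs subbundle, all the $\xi\phi^kw$ pull back to zero.
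\end{proof}

This reduces the construction to linear algebra.

\begin{prop}\label{linear}
Let $V$ be a vector space of dimension $r$, and let $A,B\in\End(V)$ satisfy $AB=BA=0$. Suppose that there are $u,v\in V$ and $u^*,v^*\in V^*$ such that
\begin{enumerate}
\item $u^*(u)=v^*(v)=1$ and $u^*(v)=v^*(u)=0$;
\item $Au=Bv=0$ and $v^*A=u^*B=0$;
\item $u^*Av\ne0$, and $v^*B^lu\ne0$ for some $l\ge1$.
\end{enumerate}
Then $E$ carries an H-nflat Higgs structure whose Jordan type is that of a general linear combination of $A$ and $B$.
\end{prop}

\begin{proof}
Let $U=\ker u^*\cap\ker v^*$, so that $V=\C u\oplus\C v\oplus U$. We identify $\cO_X^{\,r-2}$ with $U\otimes\cO_X$, and $u,v$ with the rational frame of $g^*F$. Then $A$ and $B$ become rational endomorphisms of $E$. By (2),
$$A\in(\C u\oplus U)\otimes(\C v^*\oplus U^*),\qquad B\in(\C v\oplus U)\otimes(\C u^*\oplus U^*).$$
So the only pole of $A$ is along $x=\infty$, the only pole of $B$ is along $y=\infty$, and both have order at most two. Therefore $\phi=\alpha A+\beta B$ is holomorphic. It satisfies $\phi\wedge\phi=0$ and has the required type.

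Put $a_k=u^*A^kv$ and $b_k=v^*B^ku$. After multiplying $B$ by a nonzero constant, we may assume that $|b_1/a_1|^2$ is zero or irrational. Since $\phi^k=\alpha^kA^k+\beta^kB^k$, condition (2) gives
$$\xi\phi^kw=a_k\,p_1^*(x^2\rho^k)-b_k\,p_2^*(x^2\rho^k),$$
where $x^2\rho^k$ is a nonzero holomorphic $k$-differential on $C$.

Suppose that $\xi\phi w$ pulls back to zero under a nonconstant $f\colon\Gamma\to X$. Comparing the $L^2$ norms of its two terms on $\Gamma$, we get $|a_1|^2d_1=|b_1|^2d_2$. By the choice of $b_1/a_1$ this forces $d_1=0$, hence $d_2>0$. The pullback of $\xi\phi^lw$ is then $-b_l\,(p_2\circ f)^*(x^2\rho^l)\neq0$. In every case Lemma \ref{test} applies.
\end{proof}

\subsection{The exceptional nilpotent type}
The type $J_3(0)\oplus0\cdot I_b$ requires a different bundle.

\begin{prop}\label{exceptional}
There is a rank four H-nflat Higgs bundle on $X$ of type $J_3(0)\oplus J_1(0)$, with trivial determinant and $\int_Xc_2=4$.
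\end{prop}

\begin{proof}
Consider the matrices
$$\nu(x)=\begin{pmatrix}x&-x^2\\1&-x\end{pmatrix},\qquad
\sigma=\begin{pmatrix}x+y&-2xy\\2&-x-y\end{pmatrix}.$$
One has $\nu(x)^2=0$, $\det\sigma=-(x-y)^2$ and $[\nu(x),\nu(y)]=(y-x)\sigma$. Moreover $\sigma$ anticommutes with $\nu(x)$ and with $\nu(y)$. It follows that
$$A=\begin{pmatrix}\nu(x)&0\\ \sigma&\nu(x)\end{pmatrix},\qquad
B=\begin{pmatrix}\nu(y)&(y-x)I_2\\0&-\nu(y)\end{pmatrix}$$
satisfy $A^2=B^2=0$ and $AB=BA\ne0$.

Let $H=H_1\oplus H_2$, with $H_1=g^*\cO(1,0)^{\oplus2}$ and $H_2=g^*\cO(0,1)^{\oplus2}$. We homogenize $\nu(x)$ and $\nu(y)$ to bidegrees $(2,0)$ and $(0,2)$, and the off-diagonal blocks to bidegree $(1,1)$. Then $A$ and $B$ become morphisms from $H$ to $H\otimes g^*\cO(2,0)$ and $H\otimes g^*\cO(0,2)$. By \eqref{cotangent} they define a Higgs field $\phi$ on $H$. A general linear combination of $A$ and $B$ has nonzero square and zero cube, so the type is as stated.

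Let $f\colon\Gamma\to X$ be nonconstant. Then $f^*H_i$ is a sum of two line bundles of degree $2d_i$, and $f^*H$ has slope $d_1+d_2$. If $d_1=d_2$, it is semistable as a vector bundle. Suppose that $d_1>d_2$. Then $p_1\circ f$ is nonconstant and $g(f(\Gamma))$ is not contained in the diagonal. So the component $f^*H_1\to f^*H_2\otimes\Omega_\Gamma$ of the Higgs field, which is given by $\alpha\sigma$, is generically an isomorphism. For a Higgs subbundle $S$, let $S_1=S\cap f^*H_1$, and let $S_2$ be the image of $S$ in $f^*H_2$. Invariance gives $\rk S_2\ge\rk S_1$, whence
$$\deg S\le2d_1\rk S_1+2d_2\rk S_2\le(d_1+d_2)\rk S .$$
If $d_2>d_1$, we argue in the same way with the block $(y-x)I_2$ of $B$. Thus $(H,\phi)$ is curve semistable.

Finally, let $q\in C$ be a Weierstrass point, and twist $H$ by the inverse of $\cO_C(q)\boxtimes\cO_C(q)$. The result is $M^{\oplus2}\oplus(M^{-1})^{\oplus2}$, where $M=\cO_C(q)\boxtimes\cO_C(-q)$. It has trivial determinant, and $\int_Xc_2=-2\,c_1(M)^2=4$.
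\end{proof}

\noindent\emph{Proof of Theorem \ref{negative}.}
A type which is not admissible falls into one of three cases.

1. \emph{The type is $J_a(0)\oplus T$, where $a\ge2$ and $T$ is a nonscalar endomorphism of a space $V_1$.} Let $V=\C^a\oplus V_1$, $A=0\oplus T$ and $B=J_a(0)\oplus0$, with $Be_i=e_{i-1}$ and $Be_1=0$. As $T$ is not scalar, there are $m\in V_1$ and $\ell\in V_1^*$ with $\ell(m)=0$ and $\ell(Tm)\ne0$. Set
$$u=e_a,\qquad v=e_1+m,\qquad u^*=e_a^*+\ell,\qquad v^*=e_1^* .$$
Conditions (1) and (2) of Proposition \ref{linear} are immediate. Moreover $u^*Av=\ell(Tm)$ and $v^*B^{a-1}u=1$, so (3) holds.

2. \emph{The type is semisimple with at least three eigenvalues.} Write $V=V_0\oplus V_1\oplus V_2$, where $V_0$ and $V_2$ are two of the eigenspaces and $V_1$ is the sum of the others. Let $B$ be the projection onto $V_2$. Let $A$ vanish on $V_0\oplus V_2$, and act on the eigenspaces in $V_1$ by distinct nonzero scalars. Choose $e_i\in V_i$ belonging to a basis of common eigenvectors, with dual covectors $e_i^*$, and set
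$$u=e_0+e_2,\qquad v=e_0+e_1,\qquad u^*=e_0^*-e_1^*,\qquad v^*=e_0^*-e_2^* .$$
Again (1) and (2) hold, while $u^*Av=-e_1^*Ae_1\ne0$ and $v^*Bu=-1$.

In both cases a general combination of $A$ and $B$ has the prescribed type, and Proposition \ref{linear} provides the Higgs bundle.

3. \emph{The type is $J_3(0)\oplus0\cdot I_b$ with $b\ge1$.} We add $\cO_X^{\,b-1}$, with zero Higgs field, to the bundle of Proposition \ref{exceptional}.

The last assertion of the theorem holds because $c_2\ne0$. \qed

\begin{example}
In rank three, let $e$ generate the trivial summand of $E=g^*F\oplus\cO_X$, and put $\beta'=2^{1/4}\beta$. In the frame $u,v,e$, the Higgs field of case 2 reads
$$\phi=\begin{pmatrix}0&-\alpha&-\alpha\\-\beta'&0&-\beta'\\ \beta'&\alpha&\alpha+\beta'\end{pmatrix}.$$
Its eigenvalues are $0$, $\alpha$ and $\beta'$. This Higgs bundle is curve semistable, and $\int_X\Delta(E)=4$.
\end{example}

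\subsection{Semistability criteria}
We finish by restating the results in the language of the conjecture.

\begin{corol}
For a Jordan type $\tau$ the following conditions are equivalent:
\begin{enumerate}
\item $\tau$ is admissible;
\item every curve semistable Higgs bundle of type $\tau$ on a complex projective manifold has vanishing discriminant;
\item every curve semistable Higgs bundle of type $\tau$ on $C\times C$ has vanishing discriminant.
\end{enumerate}
In particular, the conjecture holds for all Higgs bundles of rank $r$ if and only if $r\le2$. In rank three it holds whenever the Higgs field has at most two distinct eigenvalues.
\end{corol}

\begin{proof}
Assume (1), and let $\fE$ be curve semistable of type $\tau$ and rank $r$ on a projective manifold $Y$. There is a finite surjective morphism $f\colon Y'\to Y$ from a projective manifold such that $f^*\det E\simeq M^{\otimes r}$ for some line bundle $M$ \cite{BlG}. The Higgs bundle $f^*\fE\otimes M^{-1}$ is H-nflat of type $\tau$, and its second Chern class is $f^*\Delta(E)$. This class vanishes by Theorem \ref{positive}. Since $f^*$ is injective on real cohomology, (2) follows.

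Condition (2) contains (3), and (3) implies (1) by Theorem \ref{negative}. Finally, all types of rank at most three are admissible except the one with three distinct eigenvalues, while $r$ distinct eigenvalues give a type which is not admissible for every $r\ge3$.
\end{proof}

\end{document}
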